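\documentclass[11pt]{amsart}
\usepackage[top=2.5cm, bottom=3.5cm, left=2.8cm, right=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\db}{\bar\partial}
\newcommand{\ov}{\overline}

\title{Bergman spaces on analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
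Koltai, Kubasch and Sz\H{o}ke proved that the Bergman space of an open subset of a smooth affine algebraic curve is trivial or infinite-dimensional. They conjectured the same for smooth analytic curves in $\bC^n$.

We prove this dichotomy for all curves of finite genus. We also show that it fails for every curve of infinite genus on which bounded harmonic functions are constant. In particular the conjecture is false: on the plane curve $w^2=\sin z$ there are Bergman spaces of every dimension.
\end{abstract}
\maketitle

\section{Introduction}

\noindent By a theorem of Wiegerinck \cite{W}, the space of square-integrable holomorphic functions on an open subset of $\bC$ has dimension $0$ or $\infty$. The first case occurs exactly when the complement is polar, as Carleson had shown \cite{Ca}. Versions for vector bundles were obtained over $\bP^1$ in \cite{Sz,GGV22} and over all compact Riemann surfaces in \cite{GGV24}. The analogous statement for pseudoconvex domains in $\bC^n$, $n\ge2$, was recently disproved by Yuan \cite{Y}. This paper is about what happens in dimension one.\vspace{3mm}

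\noindent By a \emph{smooth analytic curve} we mean a closed, connected, one-dimensional complex submanifold $M\subset\bC^n$. Let $\sigma$ be the area form induced by the Euclidean metric, and for an open set $U\subseteq M$ put $A^2(U,\sigma)=\cO(U)\cap L^2(U,\sigma)$. We say that \emph{the dichotomy holds on $M$} if each of these spaces is trivial or infinite-dimensional. Koltai, Kubasch and Sz\H{o}ke proved that it holds when $M$ is algebraic \cite[Theorem 1.1]{KKS}, and conjectured that it always holds \cite[Conjecture 1.2]{KKS}. Their examples of finite positive dimension lie on singular curves.

Call a Riemann surface \emph{Liouville} if every bounded harmonic function on it is constant. All parabolic surfaces are Liouville, among them the algebraic curves and the finite branched covers of $\bC$. For Liouville curves we show that the dichotomy is \emph{equivalent} to finiteness of the genus.

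\begin{theorem}\label{intr:main}{\normalfont\textbf{[Theorem \ref{thm:main}]}}
Let $M\subset\bC^n$ be a smooth analytic curve.
\begin{enumerate}
\item If $M$ has finite genus, or carries a nonconstant bounded holomorphic function, then the dichotomy holds on $M$.
\item If $M$ is Liouville and has infinite genus, then $\dim A^2(U,\sigma)=1$ for some domain $U\subset M$ with totally disconnected complement.
\item If, in the situation of {\normalfont(2)}, some nonconstant meromorphic function on $M$ is bounded outside a compact set, then every positive integer is the dimension of $A^2(U,\sigma)$ for some such $U$.
\end{enumerate}
\end{theorem}

\noindent No condition is placed on the growth of the embedding or on the number of ends. Part (3) applies to the curve $w^2=\sin z$ in $\bC^2$ (Example \ref{ex:sin}).

The results of \cite{KKS} are derived from a theorem on compact Riemann surfaces with a $D$-volume form, that is, a volume form whose zeros and poles are prescribed by a divisor $D$ \cite[Theorem 1.3]{KKS}. For line bundles we extend the resulting dichotomy to open surfaces, and we prove a converse. The divisor may now be infinite, and the metrics are arbitrary near infinity.

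\begin{theorem}\label{intr:intrinsic}{\normalfont\textbf{[Corollaries \ref{cor:finite} and \ref{cor:converse}]}}
Let $M$ be a Riemann surface of finite genus. Then for every divisor $D$, every $D$-volume form $\rho$, every Hermitian holomorphic line bundle $(L,\kappa)$ and every open $U\subset M$ with non-polar complement,
$$\dim A^2(U,\rho,L,\kappa)\in\{0,\infty\}.$$
Conversely, a Liouville surface with this property has finite genus.
\end{theorem}

\noindent Theorem \ref{intr:main} leaves out the curves of infinite genus that carry nonconstant bounded harmonic functions but no nonconstant bounded holomorphic ones. We do not classify these. We show instead that no criterion in terms of the Riemann surface alone can do so.

\begin{theorem}\label{intr:embed}{\normalfont\textbf{[Proposition \ref{prop:embed}]}}
There are two biholomorphic smooth analytic curves, without nonconstant bounded holomorphic functions, such that the dichotomy holds on one and fails on the other.
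\end{theorem}

\noindent The domain $U$ in Theorem \ref{intr:main}(2) is obtained by removing small Cantor sets around the poles of a meromorphic function $f$. The sets are just large enough to make $f$ square-integrable. For any $g\in A^2(U,\sigma)$, the quotient $g/f$ then behaves like a function that is bounded near infinity. In infinite genus such functions are too rigid to be singular on the removed sets.

This rigidity was discovered by Myrberg \cite{My} for double covers of the plane, and was studied in general by Heins \cite{He}, Kuramochi \cite{Ku} and Royden \cite{Ro}. Section 3 adapts their ideas. The exponentially small size of the holes is the critical one familiar from the homogenization of perforated domains \cite{CM}.\vspace{3mm}

\noindent \textbf{Structure of the paper.} Section 2 treats finite genus and gives the main construction under two abstract hypotheses. One of these is verified for Liouville surfaces in section 3. The other is verified in section 4, where we deduce the theorems above and give examples.

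\section{Bergman spaces on Riemann surfaces}

\subsection{Notation and classical tools}\label{ss:tools}
Riemann surfaces are connected, \emph{polar} means locally polar, and \emph{near infinity} means outside some compact subset. The $L^2$ norm over a set $O$ is written $\|\cdot\|_O$.

Closed polar sets are totally disconnected and have zero length. They are removable for bounded and for square-integrable holomorphic functions (see \cite{Ca,Ra}). A closed totally disconnected subset of a surface is nowhere dense and disconnects no domain. Finite unions of such sets are totally disconnected. So are their preimages under nonconstant holomorphic maps and, for compact sets, their images.

Let $R$ be an open Riemann surface. Fix $o\in R$ and a proper holomorphic embedding $\Phi:R\to\bC^3$ \cite{Na}. A \emph{regular domain} is the component containing $o$ of a set $\{|\Phi|^2<c\}$, where $c>|\Phi(o)|^2$ is a regular value. Regular domains are nested, exhaust $R$ and have real-analytic boundary. By the maximum principle their complements have no compact components. If a set is polar near infinity, then the boundary misses it for almost every large $c$.

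The theorems of Weierstrass and Runge hold on $R$, and $R$ has a Cauchy kernel \cite{BS}. The kernel gives a linear operator $T$ with $\db T\beta=\beta$ for smooth compactly supported $(0,1)$-forms $\beta$. For compact sets $C,C'$ and $\beta$ supported in $C'$ it satisfies
\begin{equation}\label{eq:T}
\sup_C|T\beta|\le \mathrm{const}\cdot\sup|\beta|,\qquad\text{and}\qquad \sup_C|T\beta|\le \mathrm{const}\cdot\|\beta\|_{L^1}\ \text{ if } C\cap C'=\emptyset .
\end{equation}
We also need the following standard form of Runge's theorem.

\begin{lemma}\label{lem:runge}
Let $C\subset R$ be a smoothly bounded compact set such that $R\setminus C$ has no relatively compact components. Every zero-free holomorphic function near $C$ is a uniform limit on $C$ of elements of $\cO^*(R)$. Every real harmonic function near $C$ is a $C^1$ limit on $C$ of functions $\frac1\ell\log|\psi|$ with $\psi\in\cO^*(R)$ and $\ell\in\mathbb N$.
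\end{lemma}

\begin{proof}
Since $H^2(R,C;\bZ)=0$ and $H^1(R,\cO)=0$, every class in $H^1(C,\bZ)$ is represented by an element of $\cO^*(R)$. Hence the given functions can be written as $\psi e^F$ and as $\sum t_i\log|\psi_i|+\operatorname{Re}F$ respectively, with $\psi,\psi_i\in\cO^*(R)$ and $F$ holomorphic near $C$. Approximate the $t_i$ by rationals, and apply Runge's theorem to $F$ on a slight thickening of $C$.
\end{proof}

\subsection{Finite genus}
Let $D=\sum m_p\cdot p$ be a locally finite divisor on a Riemann surface $M$. As in \cite{KKS}, a \emph{$D$-volume form} $\rho$ is a positive continuous volume form off $\operatorname{supp}D$ that is asymptotic to a positive multiple of $|z|^{2m_p}\,i\,dz\wedge d\bar z$ in a coordinate centered at each $p$. If $L$ is a holomorphic line bundle with continuous Hermitian metric $\kappa$, then $A^2(U,\rho,L,\kappa)$ consists of the holomorphic sections $s$ over $U$ with $\int_U\kappa(s,s)\rho<\infty$.

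We use the theorem of Gallagher, Gupta and Vivas \cite[Theorem 1.1]{GGV24}: \emph{a holomorphic vector bundle on a compact Riemann surface has an infinite-dimensional space of $L^2$ holomorphic sections over every nonempty open set with non-polar complement.}

\begin{prop}\label{prop:local}
Let $\pi:M\to X$ be a holomorphic map to a compact Riemann surface. Let $V\subseteq M$ be an open set on which $\pi$ is injective and such that $\pi^{-1}(\pi(V))=V$. If $U\subset M$ is open and $V\setminus U$ is not polar, then $A^2(U,\rho,L,\kappa)$ is trivial or infinite-dimensional.
\end{prop}

\begin{proof}
Let $s$ be a nonzero element. Passing to a component on which $s\not\equiv0$, we may assume that $U$ is connected. Shrink $V$ to a relatively compact coordinate disc such that $F=V\setminus U$ is still non-polar, $\ov V$ misses $\operatorname{supp}D$, and $L$ has a frame $e$ near $\ov V$. We identify $V$ with $\pi(V)\subset X$ and with $\bD\subset\bP^1$.

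Suppose first that $F$ contains a continuum $K$ with more than one point. Then $\pi(U)$ lies in one component of $X\setminus K$. It is enough to find a nonconstant bounded holomorphic function $b$ on that component, for then the sections $(b\circ\pi)^\ell s$ are linearly independent. If the component is relatively compact in $V$, take the coordinate. Otherwise add all such components to $K$, and let $\psi:\bP^1\setminus K\to\bD$ be a Riemann map. Take $\chi\in C_c^\infty(V)$ equal to $1$ near $K$. As $\dim H^1(X,\cO)<\infty$, there are a nonconstant polynomial $Q$ and $v\in C^\infty(X)$ with $\db v=Q(\psi)\db\chi$. The function $b=\chi Q(\psi)-v$ is bounded and holomorphic on $X\setminus K$. If it were constant, $Q(\psi)$ would extend holomorphically to $\bP^1$, which is impossible.

In the remaining case $F$ is totally disconnected. Write $s=fe$ on $V\setminus F$. There is a Jordan domain $J\Subset V$ such that $\partial J$ misses $F$ and the zeros of $f$, and the compact set $K=F\cap J$ is not polar. Let $L'$ be the line bundle on $X$ with transition function $f$ along $\partial J$. A section of $L'$ over $X\setminus K$ is a pair $(g,u)$, with $g$ holomorphic near $\ov J\setminus K$, $u$ holomorphic near $X\setminus J$, and $g=uf$ near $\partial J$. Assign to it the section of $L$ equal to $ge$ on $J\setminus K$ and to $(u\circ\pi)s$ on $U\setminus J$. This assignment is injective. It preserves square-integrability because $u$ is bounded on the compact set $X\setminus J$. Now apply the quoted theorem to $L'$.
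\end{proof}

\noindent A Riemann surface of finite genus is a domain in a compact one \cite{Bo}. Taking $V=M$ gives

\begin{corollary}\label{cor:finite}
If $M$ has finite genus and $M\setminus U$ is not polar, then $A^2(U,\rho,L,\kappa)$ is trivial or infinite-dimensional.
\end{corollary}

\subsection{The construction}
Let $R$ be an open Riemann surface. For $Z\subset R\times R$ and $A\subset R$, let $Z(A)$ be the set of all $y$ with $(x,y)\in Z$ for some $x\in A$. The points of $Z(\{x\})$ are called the \emph{partners} of $x$.

\begin{definition}\label{def:pairing}
Let $S\subset R$ be finite. A \emph{pairing for $S$} consists of a closed set $P\supseteq S$ and a symmetric, possibly empty set $Z\subset R\times R$ with the following properties.
\begin{itemize}
\item[(P1)] $P$ is polar near infinity.
\item[(P2)] Each point of $R\setminus P$ has a neighborhood $V$ such that $Z\cap(V\times R)$ is the union of the graphs of finitely many holomorphic maps $V\to R$ without fixed points.
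\item[(P3)] If $K\subset R\setminus P$ is compact and totally disconnected and $Z(K)\cap K=\emptyset$, then every holomorphic function on $R\setminus(K\cup S)$ that is bounded near infinity extends holomorphically across $K$.
\end{itemize}
\end{definition}

\noindent For a finite effective divisor $B$, let $\cL(B)$ be the space of meromorphic functions $h$ on $R$ that are bounded near infinity and satisfy $\operatorname{div}h+B\ge0$. Adding a point to $B$ raises its dimension by at most one.

\begin{theorem}\label{thm:construction}
Let $R$ be an open Riemann surface with $\cL(0)=\bC$, and let $\sigma$ be a positive continuous volume form on $R$. Assume that
\begin{itemize}
\item[(E)] $A^2(E,\sigma)=\{0\}$ whenever $E$ is a component of the complement of a compact set and is not relatively compact.
\end{itemize}
Let $B$ be a finite effective divisor whose support $S$ admits a pairing. Then there are a closed totally disconnected set $K\subset R$ and a meromorphic function $f\not\equiv0$ with
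$$A^2(R\setminus K,\sigma)=f\cdot\cL(B).$$
\end{theorem}

\noindent Fix a pairing $(P,Z)$ for $S$ and a regular domain $\Omega_0\supset S$. The space $\cL(B)$ is finite-dimensional, so it has a basis $e_i$ dual to the evaluations at some points $x_i\in\Omega_0\setminus S$. Consider the functionals
$$h\mapsto h(x)-\sum_i h(x_i)e_i(x),$$
with $x$ in a countable dense subset of $\Omega_0\setminus S$. List them as $\Lambda_1,\Lambda_2,\dots$ so that each occurs infinitely often. A holomorphic function on $\Omega_0\setminus S$ is annihilated by all of them exactly when it is the restriction of an element of $\cL(B)$.

We need two lemmas. The first replaces $\Lambda_j$ by integration against a small differential far out in $R$.

\begin{lemma}\label{lem:dual}
Let $K$ be as in {\normalfont(P3)} and disjoint from $\ov\Omega_0$, and let $\Omega\supset K\cup\Omega_0$ be a regular domain. Let $f$ be meromorphic on $R$ with zero divisor $B$ and all poles in $K$. For a regular domain $\Omega'\Supset\Omega$, let $\cH(\Omega')$ be the space of meromorphic functions $h$ near $\ov{\Omega'}\setminus K$ such that $fh$ is holomorphic there and $\|fh\|_{\Omega\setminus K}<\infty$.

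Fix $j$ and $\eta>0$. If $\Omega'$ is large enough, then for every regular domain $\Omega''\Supset\Omega'$ there is a holomorphic $1$-form $\alpha$ near $\ov{\Omega''}\setminus\Omega'$ such that
$$\int_{\partial\Omega''}|\alpha|\le\eta\qquad\text{and}\qquad\Big|\Lambda_j(h)-\int_{\partial\Omega'}h\alpha\Big|\le\eta\,\|fh\|_{\Omega\setminus K}\quad\text{for all }h\in\cH(\Omega').$$
\end{lemma}

\begin{proof}
Choose a regular domain $\Omega^\flat\Subset\Omega$ containing $K\cup S$. There is a constant $c$ with $\max_{\partial\Omega^\flat}|h|\le c\|fh\|_{\Omega\setminus K}$ for all such $h$. Put $\eta'=\eta/(1+c)$. We claim that some regular domain $\Omega^\sharp\Supset\Omega$ satisfies
$$|\Lambda_j(h)|\le\eta'\big(\|fh\|_{\Omega\setminus K}+\max_{\partial\Omega^\sharp}|h|\big)\qquad\text{for all }h\in\cH(\Omega^\sharp).$$
Otherwise there are an exhaustion $\Omega^{(\ell)}$ and $h_\ell\in\cH(\Omega^{(\ell)})$ for which the bracket equals $1$ and $|\Lambda_j(h_\ell)|>\eta'$. The functions $fh_\ell$ are locally uniformly bounded on $\Omega\setminus K$, and $|h_\ell|\le\max(1,c)$ on $\Omega^{(\ell)}\setminus\Omega^\flat$ by the maximum principle. A subsequence therefore converges on $R\setminus(K\cup S)$ to a function $h$ that is bounded near infinity, with $fh$ holomorphic near $S$. By (P3), $h\in\cL(B)$. This contradicts $|\Lambda_j(h)|\ge\eta'$.

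By the Hahn--Banach theorem there is a complex measure $\nu$ on $\partial\Omega^\sharp$ with $\|\nu\|\le\eta'$ and
$$\Big|\Lambda_j(h)-\int h\,d\nu\Big|\le\eta'\|fh\|_{\Omega\setminus K}\qquad\text{for all }h\in\cH(\Omega^\sharp).$$
Let $\Omega^\sharp\Subset\Omega'\Subset\Omega''$, and let $\mathcal G$ be the positive Green function of $\Omega''\setminus\ov{\Omega^\flat}$. The form $\frac i\pi\partial_x\mathcal G(x,y)$ has a simple pole at $y$ with residue $1/2\pi i$. It extends holomorphically across the boundary, and restricts there to harmonic measure. Hence $\alpha=\frac i\pi\int\partial_x\mathcal G(x,y)\,d\nu(y)$ has total variation at most $\eta'$ on $\partial\Omega''\cup\partial\Omega^\flat$. For $h\in\cH(\Omega')$ the residue theorem gives
$$\int h\,d\nu=\int_{\partial\Omega'}h\alpha-\int_{\partial\Omega^\flat}h\alpha .$$
The last term has modulus at most $\eta'c\|fh\|_{\Omega\setminus K}$, and the lemma follows.
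\end{proof}

\noindent The second lemma produces functions that are close to $1$ inside a regular domain and large outside it.

\begin{lemma}\label{lem:barrier}
Let $\Omega\Subset\Omega'$ be regular domains and $\gamma=\partial\Omega$. There is a zero-free holomorphic function $\varphi$ near $\ov{\Omega'}\setminus\Omega$ with $|\varphi|=1$ and $d\varphi\ne0$ on $\gamma$ that has the following property.

Use $w=\log\varphi$ as local coordinate near $\gamma$, and measure distances there by $|dw|$. For large $m\in\mathbb N$ let $a_k$ be the solutions of $\varphi^m=1$ on $\gamma$; they cut $\gamma$ into arcs of length $2\pi/m$. Choose any points $b_k$ within distance $m^{-4}$ of $a_k$, and put
$$t_k=w-w(b_k),\qquad\Delta_k=\{|t_k|<1/(4m)\}.$$
Then there is $G=G_m\in\cO(R)$, vanishing only at the $b_k$, such that:
\begin{itemize}
\item[(G1)] as $m\to\infty$, $G\to1$ locally uniformly on $\Omega$, and $G\to\infty$ on $\Omega'\setminus\ov\Omega$;
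\item[(G2)] $\frac12m|t_k|\le|G|\le2m|t_k|$ on $\Delta_k$;
\item[(G3)] $|G|$ has a positive lower bound on $\Omega'\setminus\bigcup\Delta_k$ that does not depend on $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a regular domain $\Omega''\Supset\Omega'$. Let $u$ be harmonic on $\Omega''\setminus\ov\Omega$ with boundary values $0$ on $\gamma$ and $1$ on $\partial\Omega''$. Every component of this set reaches $\partial\Omega''$, so $u>0$ there and $du\ne0$ on $\gamma$. Let $W$ be the double of $R\setminus\Omega$ along $\gamma$, with its reflection $\iota$. Its components are open Riemann surfaces, and $u$ extends as an odd harmonic function. By Lemma \ref{lem:runge}, $u$ is approximated in $C^1$ on the double of $\ov{\Omega'}\setminus\Omega$ by some $\frac1\ell\log|\psi|$ with $\psi\in\cO^*(W)$. Put $\varphi=\psi/\ov{\psi\circ\iota}$. Then $\frac1{2\ell}\log|\varphi|$ is odd and $C^1$ close to $u$. Thus $|\varphi|=1$ and $d\varphi\neq0$ on $\gamma$, and $|\varphi|>1$ on $\ov{\Omega'}\setminus\ov\Omega$. Extend $\varphi$ across $\gamma$ in $R$ by reflection. On the inner side of a thin collar of $\gamma$ we have $|\varphi|<1$.

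Let $\chi$ be a smooth function, $0\le\chi\le1$, equal to $1$ near $R\setminus\Omega$ and to $0$ on the part of $\Omega$ outside this collar. Let $\chi_0\in C_c^\infty(\bD)$ equal $1$ on the disc of radius $1/2$. With $w_k=w-w(a_k)$, define near $\ov{\Omega'}$
$$\widetilde G=(1-\chi\varphi^m)\prod_k\Big(1-\chi_0(mw_k)\frac{w_k(b_k)}{w_k}\Big).$$
The $k$-th factor is understood to be $1$ outside the disc $|w_k|<1/m$, and these discs are disjoint. For $|w_k|\le1/(2m)$ we have $\widetilde G=(1-e^{mw_k})\,t_k/w_k$. Since $0.7\le|(e^x-1)/x|\le1.3$ for $|x|\le1/2$, this gives (G2) for $\widetilde G$ with room to spare, and (G3) on these smaller discs. Outside them the product is $1+O(m^{-3})$ and $|1-\chi\varphi^m|$ is bounded below. Hence $\widetilde G$ is smooth, vanishes only at the $b_k$, and satisfies (G1)--(G3).

The form $\beta=\db\widetilde G/\widetilde G$ is smooth, supported in the collar, and $O(m^{-2})$. By \eqref{eq:T}, the holomorphic function $G'=\widetilde Ge^{-T\beta}$ equals $(1+o(1))\widetilde G$ on $\ov{\Omega'}$. Take $G''\in\cO(R)$ with divisor $\sum b_k$. By Lemma \ref{lem:runge} there is $\psi'\in\cO^*(R)$ such that $G=G''\psi'$ satisfies $|G/G'-1|<1/m$ on $\ov{\Omega'}$. This $G$ has the required properties.
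\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Fix a compact totally disconnected set $Q\subset\bD$ with
$$0\in Q,\qquad\int_{\bD\setminus Q}|t|^{-2}\,dA<\infty .$$
For instance, take the origin together with a Cantor set in each annulus $2^{-\ell-1}<|t|<2^{-\ell}$, $\ell\geq1$, that fills all but a proportion $2^{-\ell}$ of its area.

We argue by induction. At the start of stage $j\ge1$ we have:
\begin{itemize}
\item regular domains $\Omega_j^-\Subset\Omega_j$ such that $\gamma_j=\partial\Omega_j$ misses $P$;
\item a holomorphic $1$-form $\alpha_j$ near $\ov\Omega_j\setminus\Omega_j^-$ with $\int_{\gamma_j}|\alpha_j|<4^{-j}$;
\item a compact totally disconnected set $K_{j-1}\subset\Omega_j^-\setminus(P\cup\ov\Omega_0)$ with $Z(K_{j-1})\subset\Omega_j^-\setminus K_{j-1}$;
\item a meromorphic function $f_{j-1}$ on $R$ with zero divisor $B$, all poles in $K_{j-1}$, and $\|f_{j-1}\|_{\Omega_j\setminus K_{j-1}}<\infty$.
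\end{itemize}
To begin, take $\Omega_1^-=\Omega_0$, any admissible $\Omega_1$, $\alpha_1=0$, $K_0=\emptyset$, and $f_0\in\cO(R)$ with divisor $B$.

We will construct the next data so that $\Omega_j\Subset\Omega_{j+1}^-$, the set $K_j\setminus K_{j-1}$ is compact and misses $\ov{\Omega_j^-}$, and $f_j=f_{j-1}/G_j$ with $G_j\in\cO(R)$. They will satisfy
\begin{gather}
|G_j-1|\le2^{-j}\ \text{ on }\Omega_j^-,\label{eq:a}\\
\|f_j\|^2_{\Omega_{j+1}\setminus K_j}\le\|f_{j-1}\|^2_{\Omega_j\setminus K_{j-1}}+4^{1-j}.\label{eq:b}
\end{gather}
Moreover, every holomorphic $g$ near $\ov{\Omega_{j+1}^-}\setminus K_j$ with finite norm $\|g\|=\|g\|_{\Omega_{j+1}^-\setminus K_j}$ will satisfy
\begin{gather}
\Big|\int_{\partial\Omega_j^-}\frac g{f_{j-1}}\,\alpha_j\Big|\le2^{1-j}\|g\|,\label{eq:c}\\
\Big|\Lambda_j\Big(\frac g{f_j}\Big)-\int_{\partial\Omega_{j+1}^-}\frac g{f_j}\,\alpha_{j+1}\Big|\le2^{-j}\|g\|.\label{eq:d}
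\end{gather}

\medskip\noindent\emph{Step 1: the next domains.} Choose a regular domain $\Omega^+\Supset\Omega_j$ such that $\alpha_j$ is holomorphic near $\ov{\Omega^+}\setminus\Omega_j^-$. Choose a compact neighborhood $N$ of $\gamma_j$ in $\Omega^+\setminus(P\cup\ov{\Omega_j^-})$. By (P2), $Z(N)$ is compact.

No component of $R\setminus(\ov\Omega_j\cup N)$ that meets $\partial\Omega^+$ is relatively compact. So (E) and Montel's theorem show that, for every sufficiently large regular domain $\Omega_{j+1}^-$,
\begin{equation}\label{eq:outer}
\Big|\int_{\partial\Omega^+}\frac g{f_{j-1}}\,\alpha_j\Big|\le2^{-j}\|g\|_{\Omega_{j+1}^-\setminus(\ov\Omega_j\cup N)}
\end{equation}
for all $g$ holomorphic on $\Omega_{j+1}^-\setminus(\ov\Omega_j\cup N)$. Take such an $\Omega_{j+1}^-$ that contains $\ov{\Omega^+}\cup Z(N)$, is at least the $j$-th member of a fixed exhaustion, and is large enough to serve as $\Omega'$ in Lemma \ref{lem:dual}. The lemma is applied with $K_{j-1}$, $\Omega_j^-$, $f_{j-1}$, $\Lambda_j$ and $\eta=4^{-j-2}$. Choose a regular domain $\Omega_{j+1}\Supset\Omega_{j+1}^-$ whose boundary misses $P$, and let $\alpha_{j+1}$ be the form given by the lemma for $\Omega''=\Omega_{j+1}$.

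\medskip\noindent\emph{Step 2: the holes.} Apply Lemma \ref{lem:barrier} to $\Omega_j\Subset\Omega_{j+1}$. From now on only $m$ varies. Constants do not depend on $m$ or $g$, and $o(1)$ refers to $m\to\infty$.

On a thin closed collar of $\gamma_j$ inside $N$, write $|f_{j-1}|^2\sigma=\omega\,dA(w)$. Choose there a positive continuous function $\mu\ge|\alpha_j/dw|$ with
$$I:=\int_{\gamma_j}\mu\,|dw|<4^{-j}.$$
The function $\omega$ is positive and continuous, so $\mu/\omega\ge c_0$ for some $c_0>0$. For points $b_k$ as in Lemma \ref{lem:barrier} put
$$\lambda_k=m\,\frac{\mu(b_k)}{\omega(b_k)},\qquad\varepsilon_k=\frac{e^{-\lambda_k}}{4m},\qquad\Delta_k'=\{|t_k|\le\varepsilon_k\}.$$
There are $O(m)$ of these discs, and $\varepsilon_k\le\varepsilon:=e^{-c_0m}$.

We choose the $b_k$ so that no point of $\bigcup\Delta_k'$ has a partner in $\bigcup\Delta_k'$. Extend $|dw|$ from the collar to a complete Riemannian metric on $R$, with distance $d$. By (P2) and compactness there is a constant $A$ with two properties. First, each $x\in N$ has at most $A$ partners, all at distance at least $1/A$ from $x$. Second, if $x,b\in N$ and $d(x,b)\le1/A$, then every partner of $x$ lies within $A\,d(x,b)$ of a partner of $b$. Choose the $b_k$ successively, each at distance greater than $(A+1)\varepsilon$ from all partners of the earlier ones. This is possible for large $m$, since the forbidden area is $O(m\varepsilon^2)$ and the available area is $\pi m^{-8}$. As $Z$ is symmetric, this choice has the desired property.

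Let $G_j=G_m$ and $f_j=f_{j-1}/G_j$, and put
$$K_j=K_{j-1}\cup\bigcup_k\{t_k\in\varepsilon_kQ\}.$$
The new pieces lie in $N$, which misses $P$ and $Z(K_{j-1})$. Hence $K_j$ satisfies the inductive requirements. Inequality \eqref{eq:a} holds for large $m$ by (G1).

\medskip\noindent\emph{Step 3: proof of \eqref{eq:b}.} By (G1), (G3) and dominated convergence, the integral of $|f_j|^2\sigma$ over $\Omega_{j+1}\setminus(K_{j-1}\cup\bigcup\Delta_k)$ tends to $\|f_{j-1}\|^2_{\Omega_j\setminus K_{j-1}}$. By (G2),
$$\sum_k\int_{\Delta_k\setminus\Delta_k'}|f_j|^2\sigma\le(1+o(1))\sum_k\frac{4\omega(b_k)}{m^2}\,2\pi\lambda_k=(4+o(1))\sum_k\frac{2\pi}m\mu(b_k)=4I+o(1).$$
The measure $|t|^{-2}dA$ is invariant under scaling, so each set $\Delta_k'\setminus K_j$ contributes $O(m^{-2})$. Since $4I<4^{1-j}$, we obtain \eqref{eq:b} for large $m$.

\medskip\noindent\emph{Step 4: proof of \eqref{eq:c}.} The integral $J_k$ of $(g/f_{j-1})\alpha_j$ over the circle $|t_k|=r$ does not depend on $r\in(\varepsilon_k,1/(4m))$. By the Cauchy--Schwarz inequality,
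$$\frac{|J_k|^2}{2\pi r}\le\int_{|t_k|=r}\Big|\frac g{f_{j-1}}\Big|^2\mu^2\,|dw| .$$
Integrate in $r$ and use the definition of $\lambda_k$:
$$|J_k|^2\le(1+o(1))\,\frac{2\pi}{\lambda_k}\,\frac{\mu(b_k)^2}{\omega(b_k)}\,\|g\|^2_{\Delta_k\setminus\Delta_k'}=(1+o(1))\,\frac{2\pi}m\,\mu(b_k)\,\|g\|^2_{\Delta_k\setminus\Delta_k'}.$$
Therefore $\sum|J_k|\le(I+o(1))^{1/2}\|g\|\le2^{-j}\|g\|$ for large $m$. By Cauchy's theorem, the integrals over $\partial\Omega_j^-$ and $\partial\Omega^+$ differ by $\sum J_k$. Together with \eqref{eq:outer} this gives \eqref{eq:c}.

\medskip\noindent\emph{Step 5: proof of \eqref{eq:d}.} Put $h=g/f_j=gG_j/f_{j-1}$. Take a smooth function $\theta$ that vanishes near each $\Delta_k'$, equals $1$ off the discs $|t_k|<2\varepsilon_k$, and has gradient $O(1/\varepsilon_k)$ on the $k$-th of these discs. By (G2), $|h|\le\mathrm{const}\cdot m\varepsilon_k|g|$ on that disc, off $\Delta_k'$. So $\beta=h\,\db\theta$ satisfies
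$$\|\beta\|_{L^1}\le\mathrm{const}\cdot m\sum_k\varepsilon_k\,\|g\|=o(1)\|g\|.$$
By \eqref{eq:T}, $T\beta=o(1)\|g\|$ uniformly on $\ov{\Omega_j^-}\cup\partial\Omega_{j+1}^-$.

The function $h'=\theta h-T\beta$ is holomorphic across the new holes. It belongs to the space $\cH(\Omega_{j+1}^-)$ of Lemma \ref{lem:dual}, formed with $K_{j-1}$ and $f_{j-1}$. On $\Omega_j^-\setminus K_{j-1}$ we have $f_{j-1}h'=gG_j-f_{j-1}T\beta$, and the norm of this function is at most $2\|g\|$ for large $m$. Apply the estimate of Lemma \ref{lem:dual} to $h'$, and use $h-h'=T\beta$ away from $N$. The left side of \eqref{eq:d} is then at most $(2\cdot4^{-j-2}+o(1))\|g\|$. Fixing a large $m$ completes stage $j$.

\medskip\noindent\emph{Step 6: the limit.} The set $K=\bigcup K_j$ is a locally finite union of compact totally disconnected sets. It is therefore closed and totally disconnected. By \eqref{eq:a}, the $f_j$ converge locally uniformly off $K$ to a meromorphic function $f$ with zero divisor $B$ and all poles in $K$. By \eqref{eq:b} and Fatou's lemma, $f\in A^2(R\setminus K,\sigma)$. Elements of $\cL(B)$ are bounded outside any neighborhood of $S$, so $f\cdot\cL(B)\subseteq A^2(R\setminus K,\sigma)$.

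Conversely, let $g\in A^2(R\setminus K,\sigma)$. Adding \eqref{eq:d} at stage $j$ and \eqref{eq:c} at stage $j+1$ gives
$$|\Lambda_j(g/f_j)|\le2^{1-j}\|g\|_{R\setminus K}.$$
Each functional $\Lambda$ in our list occurs for infinitely many $j$, so $\Lambda(g/f)=0$. Hence $g/f$ agrees on $\Omega_0$ with an element of $\cL(B)$. As $R\setminus K$ is connected, $g\in f\cdot\cL(B)$.
\end{proof}

\section{Preliminaries on Liouville surfaces}

\noindent Throughout this section $R$ is an open Liouville surface. Let $\cA$ be the set of functions that are holomorphic off some compact totally disconnected set, called a \emph{singular set} of the function, and are bounded near infinity. We identify two functions that agree off such a set, so that $\cA$ is a vector space. For $h\in\cA$, let $C(h)$ be the compact set of limit values of $h$ along divergent sequences in $R$.

\subsection{Cluster sets}
The next lemma is classical in substance. Its first assertion is Kuramochi's theorem \cite{Ku}, and the second belongs to the covering theory of parabolic ends, cf.\ \cite{He}. We include a proof.

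\begin{lemma}\label{lem:cluster}
If $h\in\cA$ is nonconstant, then $R$ is parabolic and $C(h)$ is polar.
\end{lemma}

\begin{proof}
Let $\Omega$ be a regular domain containing a singular set of $h$, and put $W=R\setminus\ov\Omega$.

Suppose that $R$ has a positive Green function $\mathcal G$ with pole $o$. Extend $h|_W$ to a smooth function on $R$ and add the Green potential that cancels its Laplacian. The result is bounded and harmonic, hence equal to a constant $c$. The Laplacian has compact support, so $|h-c|\le\mathrm{const}\cdot\mathcal G$ on $W$. Take $0<a<\min_{\ov\Omega}\mathcal G$, and put $u=(1-\mathcal G/a)^+$ and $A=\sup_W\log|h-c|$. For $\ell\in\mathbb N$, the function $(\ell u+\log|h-c|-A)^+$, extended by $0$ to $\ov\Omega$, is subharmonic on $R$. It is at most $e^{\ell-A}|h-c|$ on $W$, so it is dominated by a multiple of $\mathcal G$ and must vanish. Letting $\ell\to\infty$ gives $h=c$ on the nonempty open set $\{u>0\}$, a contradiction. Thus $R$ is parabolic.

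Given $\zeta_0\in\bC$, choose $\Omega$ so that $\zeta_0\notin h(\partial\Omega)$, and let $\Delta$ be a disc around $\zeta_0$ missing $h(\partial\Omega)$. We show that $C(h)\cap\Delta$ is polar. Let $n(\zeta)$ be the number of $\zeta$-points of $h$ in $W$, counted with multiplicity.

By parabolicity there are compactly supported cutoff functions $\chi_\ell\to1$, equal to $1$ on $\ov\Omega$, with $\|d\chi_\ell\|_{L^2}\to0$. Stokes' formula for $\chi_\ell^2\,h\,d\bar h$ shows that $dh\in L^2(W)$. Stokes' formula for $\chi_\ell h^*\beta$ then gives $\int_Wh^*d\beta=\int_{\partial W}h^*\beta$ for every smooth $1$-form $\beta$ on $\bC$. Consequently $n$ equals, almost everywhere on $\Delta$, the winding number $n_0$ of $h(\partial W)$ around $\Delta$. Since $n$ is lower semicontinuous, $n\le n_0$ on $\Delta$, and the sets $F_k=\{\zeta\in\Delta:n(\zeta)\le k\}$ are closed in $\Delta$. If $n(\zeta)=n_0$, then all nearby values are taken only near the $\zeta$-points, so $\zeta\notin C(h)$. It remains to show that $F_{n_0-1}$ is polar.

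If not, let $k<n_0$ be minimal with $F_k$ non-polar. Choose $\zeta_1$ with $n(\zeta_1)=k$ such that $F_k$ is non-polar in every neighborhood of $\zeta_1$. For a small disc $\delta\Subset\Delta$ around $\zeta_1$, the components of $W\cap h^{-1}(\delta)$ containing the $\zeta_1$-points cover $\delta$ exactly $k$ times. The union $O$ of the other components is nonempty, and $h(O)$ misses $F_k$. Let $v$ be the harmonic measure in $\delta\setminus F$ of a non-polar compact set $F\subset F_k\cap\delta$. Then $v\circ h$ on $O$, extended by $0$, is a bounded nonconstant subharmonic function on $R$. This contradicts parabolicity.
\end{proof}

\subsection{Existence of pairings}
A \emph{link} is a holomorphic map $(p,q):\bD\to R\times R$, with $p$ and $q$ nonconstant and $p\not\equiv q$, such that for every $g\in\cA$ we have $g\circ p=g\circ q$ wherever both sides are defined. The set on which they are defined is connected and dense. It therefore suffices to check the identity on a subdisc.

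\begin{lemma}\label{lem:link}
If $R$ has infinite genus and $\cA$ contains a nonconstant function $h$, then a link exists.
\end{lemma}

\begin{proof}
Put $C=C(h)$; by Lemma \ref{lem:cluster} it is polar. Take an exhaustion by regular domains $\Omega^{(\ell)}$ that contain a singular set of $h$ and whose boundaries miss $h^{-1}(C)$. Choose components $E_1\supset E_2\supset\cdots$ of the sets $R\setminus\ov{\Omega^{(\ell)}}$, all of infinite genus. The intersection of the sets $\ov{h(E_\ell)}$ is a connected subset of $C$, hence a single point $c$. Let $\Delta_\ell$ be decreasing discs centered at $c$, with $\Delta_\ell$ missing $h(\partial E_\ell)$. Then
$$h:E_\ell\cap h^{-1}(\Delta_\ell\setminus C)\to\Delta_\ell\setminus C$$
is proper, and so it is a finite branched covering.

Let $g\in\cA$ have singular set $K$, and take $\ell$ so large that $\ov E_\ell\cap K=\emptyset$. The polynomial
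$$\Pi(\zeta,\xi)=\prod_{x\in E_\ell,\ h(x)=\zeta}(\xi-g(x))$$
has bounded holomorphic coefficients on $\Delta_\ell\setminus C$, and they extend to $\Delta_\ell$. Suppose that its discriminant is not identically zero. Then $(h,g)$ lifts to a holomorphic map from $E_\ell\cap h^{-1}(\Delta_\ell)$ to the normalization of the curve $\Pi=0$. This map is open and separates the points of a generic fiber of $h$, so it is injective. For large $\ell'$ it sends $E_{\ell'}$ into a relatively compact subset of the normalization. This is impossible, because $E_{\ell'}$ has infinite genus. So the discriminant vanishes identically.

Now form the discriminant of $g$ over the fibers of $h|_{E_1}$. It is holomorphic on the connected set $\Delta_1\setminus(C\cup h(K\cap\ov E_1))$. It vanishes over $\Delta_\ell$, hence identically. Fix a disc $\delta\subset\Delta_1\setminus C$, independent of $g$, over which $h|_{E_1}$ is unbranched, and let $s_1,\dots,s_r$ be the inverse branches. We have shown that every $g\in\cA$ satisfies $g\circ s_a=g\circ s_b$ for some $a\ne b$. A complex vector space is not a finite union of proper subspaces, so one pair $(s_a,s_b)$ works for all $g$. This pair is a link.
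\end{proof}

\begin{theorem}\label{thm:pairing}
A Liouville surface $R$ of infinite genus has a pairing for $S=\emptyset$. If some nonconstant meromorphic function on $R$ is bounded near infinity, then $R$ has a pairing for every finite set $S$.
\end{theorem}

\begin{proof}
Suppose first that $\cA$ does not contain three nonconstant functions with pairwise disjoint singular sets. Choose a maximal family of such functions together with their singular sets. Let $P$ be the union of these at most two compact sets, and let $Z=\emptyset$. By maximality, a function in $\cA$ with a singular set disjoint from $P$ is constant. So $(P,Z)$ is a pairing for $\emptyset$.

Now suppose that $h_1,h_2,h_3\in\cA$ are nonconstant and have pairwise disjoint singular sets. This is the case if a nonconstant meromorphic function $t$ is bounded near infinity: take $h_i=1/(t-c_i)$ with distinct large $c_i$. We construct a pairing for an arbitrary finite $S$.

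Let $Z$ be the union of the images of all links. It is symmetric, and nonempty by Lemma \ref{lem:link}. Given $(x_0,y_0)\in R\times R$, some $h_i$ is holomorphic at both $x_0$ and $y_0$. In a small neighborhood of $(x_0,y_0)$, the set $\{h_i(x)=h_i(y)\}$ is a finite union of holomorphically parametrized discs. A link passing through this neighborhood locally covers an open piece of one of these discs, and that disc is then itself a link. So in this neighborhood $Z$ is the union of those discs that are links. Hence $Z$ is a closed analytic curve with no horizontal, vertical or diagonal component.

Let $P_0$ be the closed set of all $x$ for which there are $(x_\ell,y_\ell)\in Z$ with $x_\ell\to x$ and $y_\ell$ divergent. If $x\in P_0$ and $h_i$ is holomorphic at $x$, then $h_i(x)=\lim h_i(y_\ell)\in C(h_i)$. By Lemma \ref{lem:cluster}, $P_0$ is polar. Over the connected set $R\setminus P_0$ the first projection $Z\to R$ is proper. It is therefore a finite branched covering of positive degree.

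Let $P$ be the union of $P_0$, $S$, $Z(S)$, and the projections of the singular points, ramification points and diagonal points of $Z$. The points added to $P_0$ form a closed discrete subset of $R\setminus P_0$. So $P$ is closed and polar, and (P1) and (P2) hold.

Finally, let $K$ be as in (P3), and let $h$ be holomorphic on $R\setminus(K\cup S)$ and bounded near infinity. Then $h\in\cA$. For $x\in K$, choose one of the maps $\tau$ in (P2) defined near $x$. Its graph is a link, so $h=h\circ\tau$ wherever both are defined. Moreover $\tau(x)\notin K\cup S$. Thus $h\circ\tau$ extends $h$ holomorphically to a neighborhood of $x$.
\end{proof}

\section{Bergman spaces on analytic curves}

\subsection{Algebraic ends}
Let $M\subset\bC^n$ be a smooth analytic curve with area form $\sigma$. We use the mean value inequality for minimal submanifolds \cite[Chapter 1]{CMi}. It says that if $Y$ is a closed one-dimensional complex submanifold of the ball $\mathbb B(p,r)$, $p\in Y$, and $f\in\cO(Y)$, then
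\begin{equation}\label{eq:mean}
\pi r^2|f(p)|^2\le\int_Y|f|^2\sigma .
\end{equation}
Letting $r\to\infty$ gives $A^2(M,\sigma)=\{0\}$. Since closed polar sets are removable,
\begin{equation}\label{eq:polar}
A^2(U,\sigma)=\{0\}\qquad\text{if } M\setminus U\text{ is polar.}
\end{equation}

An \emph{algebraic end} of $M$ is an end represented by a punctured disc on which the coordinates of $\bC^n$ are meromorphic at the puncture.

\begin{lemma}\label{lem:ends}
Let $E\subset M$ be a domain with compact boundary in $M$. If $A^2(E,\sigma)\ne\{0\}$, then outside a compact subset of $M$, the domain $E$ is a union of finitely many algebraic ends.
\end{lemma}

\begin{proof}
We may assume that $E$ is unbounded. Let $f\in A^2(E,\sigma)$ be nonzero. Applying \eqref{eq:mean} in $\mathbb B(p,|p|/2)$ shows that $|p|\,|f(p)|$ is bounded for large $|p|$. Choose a large $r$ such that $\partial E\subset\mathbb B(0,r)$ and $f$ has no zeros on $E\cap\{|p|=r\}$. Put $E'=E\cap\{|p|>r\}$, and let $\varepsilon>0$ be less than the minimum of $|f|$ on $\partial E'$. Since $f$ tends to $0$ at infinity, the map
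$$f:E'\cap\{0<|f|<\varepsilon\}\to\{0<|\zeta|<\varepsilon\}$$
is proper, and so has finite degree. It follows that $f$ has finitely many zeros in $E'$. Increasing $r$, we may assume that it has none.

Choose a linear function $\ell$ on $\bC^n$ that separates the points of one unramified fiber of this map. The function $f\ell$ is bounded on $E'$. Its discriminant over the fibers is therefore a bounded holomorphic function on the punctured disc, and it is not identically zero. Its zeros, which include the branch values, do not accumulate at $0$. After decreasing $\varepsilon$ the covering is thus unbranched, and $E'\cap\{|f|<\varepsilon\}$ is a finite union of punctured discs. The rest of $E$ is bounded. On these discs $f$ and the products $fz_i$ are bounded, so the coordinates $z_i$ are meromorphic at the punctures.
\end{proof}

\noindent Let $\widehat M$ be the Riemann surface obtained from $M$ by filling in the punctures of all algebraic ends. The set $\widehat M\setminus M$ is closed and discrete, and $\sigma$ is a $D$-volume form on $\widehat M$ for a divisor $D\le0$ supported on this set.

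\begin{prop}\label{prop:reduction}
Suppose that $\widehat M$ is not compact and has no nonconstant bounded holomorphic functions. Let $B$ be a finite effective divisor on $\widehat M$ whose support admits a pairing. Then there is a domain $U\subset M$ with totally disconnected complement such that $\dim A^2(U,\sigma)=\dim\cL(B)$.
\end{prop}

\begin{proof}
Take $s\in\cO(\widehat M)$ with divisor $-D$. Then $\hat\sigma=|s|^2\sigma$ is a positive continuous volume form on $\widehat M$. Isolated $L^2$ singularities are removable, so multiplication by $s$ maps $A^2(O,\hat\sigma)$ isometrically onto $A^2(O\cap M,\sigma)$ for every open $O\subset\widehat M$.

We check (E) for $(\widehat M,\hat\sigma)$. A set $E$ as in (E) contains a component $E'$ of $\widehat M\setminus\ov\Omega$, for some regular domain $\Omega$ with $\partial\Omega\subset M$. The domain $E'\cap M$ has compact boundary in $M$. If $A^2(E,\hat\sigma)\ne\{0\}$, then Lemma \ref{lem:ends} shows that $E'$ is relatively compact in $\widehat M$, which it is not. So Theorem \ref{thm:construction} applies, and we take $U=M\setminus K$.
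\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $M\subset\bC^n$ be a smooth analytic curve.
\begin{enumerate}
\item The dichotomy holds on $M$ if $M$ has finite genus or carries a nonconstant bounded holomorphic function.
\item If $M$ is Liouville of infinite genus, then $\dim A^2(U,\sigma)=1$ for some domain $U\subset M$ with totally disconnected complement.
\item If moreover a nonconstant meromorphic function $t$ on $M$ is bounded near infinity, then {\normalfont(2)} holds with any positive integer in place of $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In finite genus, combine \eqref{eq:polar} with Corollary \ref{cor:finite}. If $b$ is a nonconstant bounded holomorphic function and $f\in A^2(U,\sigma)$ is nonzero, then the functions $b^\ell f$ are linearly independent elements of $A^2(U,\sigma)$.

(2) The surface $\widehat M$ is again Liouville and of infinite genus. Apply Theorem \ref{thm:pairing} and Proposition \ref{prop:reduction} with $B=0$.

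(3) The function $t$ extends to $\widehat M$ and is bounded near infinity there. If $B_t$ is its polar divisor, then $\dim\cL(\ell B_t)\ge\ell+1$. Starting from $\cL(0)=\bC$ and adding one point at a time, we see that $\dim\cL(B)$ takes every positive integer value. Apply Theorem \ref{thm:pairing} and Proposition \ref{prop:reduction} to these divisors.
\end{proof}

\noindent We have not determined whether the extra hypothesis in (3) is needed for all dimensions to occur on arbitrary open subsets.

\begin{corollary}\label{cor:converse}
Every Liouville surface of infinite genus has a smooth positive volume form $\rho$ and a domain $U$ with non-polar complement such that $\dim A^2(U,\rho)=1$.
\end{corollary}

\begin{proof}
Embed the surface properly in $\bC^3$, take $\rho=\sigma$, and apply Theorem \ref{thm:main}(2). The complement of $U$ is not polar by \eqref{eq:polar}.
\end{proof}

\subsection{Examples}

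\begin{example}\label{ex:sin}
Suppose that a smooth analytic curve $M$ admits a proper holomorphic function $z:M\to\bC$. Then $M$ is Liouville. Indeed, the fiberwise maximum of a bounded real harmonic function is a bounded subharmonic function on $\bC$, hence constant, and the maximum principle applies. The meromorphic function $1/z$ is bounded near infinity. So either $M$ has finite genus and the dichotomy holds, or $M$ has infinite genus and every dimension occurs.

The curve
$$\Sigma=\{(z,w)\in\bC^2: w^2=\sin z\}$$
is smooth and connected, and it is a double cover of $\bC$ with infinitely many branch points. It therefore has infinite genus. For each $d\in\{0,1,2,\dots,\infty\}$ there is a domain $U\subseteq\Sigma$ with $\dim A^2(U,\sigma)=d$.
\end{example}

\begin{example}
On an algebraic curve, a nonempty open set with non-polar complement has an infinite-dimensional Bergman space \cite{KKS}. For analytic curves the trivial alternative in Corollary \ref{cor:finite} does occur, even in genus zero. On the graph $w=e^z$, the set $U=\{|z|>1\}$ has non-polar complement, but $A^2(U,\sigma)=\{0\}$ by Lemma \ref{lem:ends}.
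\end{example}

\noindent The last example shows that, outside the two classes in Theorem \ref{thm:main}, the answer can depend on the embedding.

\begin{prop}\label{prop:embed}
There is a Riemann surface $M$ without nonconstant bounded holomorphic functions, and there are proper holomorphic embeddings $\Phi_1,\Phi_2$ of $M$, such that the dichotomy fails on $\Phi_1(M)$ and holds on $\Phi_2(M)$.
\end{prop}

\begin{proof}
Let $\Sigma$ be as in Example \ref{ex:sin} and let $\iota(z,w)=(z,-w)$. Over the disc $|z-1|<1/2$ lie two discs $\Delta_1,\Delta_2\subset\Sigma$ with disjoint closures. Let $x_0\in\Delta_2$ be the point with $z=1$, and put
$$R=\Sigma\setminus\ov\Delta_1,\qquad M=R\setminus\{x_0\},\qquad t=\frac1{z-1}.$$
Take a proper holomorphic embedding $\Phi:R\to\bC^3$. Then $\Phi_1=(\Phi,t)$ and $\Phi_2=(\Phi,t,e^t)$ are proper embeddings of $M$.

We recall Myrberg's argument \cite{My}. Let $h$ be holomorphic on $R$ off a compact totally disconnected set, and bounded near infinity. For large $|z|$, the function $(h-h\circ\iota)^2$ is a bounded holomorphic function of $z$ that vanishes at the zeros of $\sin z$. Hence it vanishes identically, and $h=h\circ\iota$ wherever both are defined. In particular, a bounded holomorphic function on $R$ descends to a bounded entire function of $z$ and is constant. The same then holds on $M$. It also follows that the graph $Z$ of $\iota$ in $R\times R$, together with $P=\ov\Delta_2\cup\{w=0\}$, is a pairing for $\emptyset$ on $R$.

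The surface $M$ has three ends: the puncture $x_0$, an annular end of finite modulus along $\partial\Delta_1$, and an end of infinite genus. For $\Phi_1$ the first is algebraic, so $\widehat M=R$. Proposition \ref{prop:reduction} gives a one-dimensional Bergman space on $\Phi_1(M)$.

For $\Phi_2$ it is enough to consider connected $U$. Put $V=\Delta_2\setminus\{x_0\}$. If $V\setminus U$ is not polar, apply Proposition \ref{prop:local} to $z:M\to\bP^1$. If $V\setminus U$ is polar, then every $f\in A^2(U,\sigma)$ extends holomorphically to $V$. The end at $x_0$ is not algebraic, because $e^t$ has an essential singularity there. By Lemma \ref{lem:ends}, $f$ vanishes near $x_0$, and so $f=0$.
\end{proof}

\begin{thebibliography}{GGV24}

\bibitem[BS]{BS} H. Behnke, K. Stein, \emph{Entwicklung analytischer Funktionen auf Riemannschen Fl\"achen}, Math. Ann. 120 (1949), 430--461.

\bibitem[Bo]{Bo} S. Bochner, \emph{Fortsetzung Riemannscher Fl\"achen}, Math. Ann. 98 (1928), 406--421.

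\bibitem[Ca]{Ca} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, 1967.

\bibitem[CiM]{CM} D. Cioranescu, F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the mathematical modelling of composite materials, Birkh\"auser, 1997, 45--93.

\bibitem[CoM]{CMi} T. H. Colding, W. P. Minicozzi II, \emph{A course in minimal surfaces}, Grad. Stud. Math. 121, Amer. Math. Soc., 2011.

\bibitem[GGV22]{GGV22} A.-K. Gallagher, P. Gupta, L. Vivas, \emph{On the dimension of Bergman spaces on $\bP^1$}, La Matematica (2022); arXiv:2110.02324.

\bibitem[GGV24]{GGV24} A.-K. Gallagher, P. Gupta, L. Vivas, \emph{On the dimension of bundle-valued Bergman spaces on compact Riemann surfaces}, Indiana Univ. Math. J. 73 (2024), 1541--1549.

\bibitem[He]{He} M. Heins, \emph{Riemann surfaces of infinite genus}, Ann. of Math. 55 (1952), 296--317.

\bibitem[KKS]{KKS} L. Koltai, A. A. Kubasch, R. Sz\H{o}ke, \emph{Bergman spaces on algebraic curves}, Math. Z. 313 (2026), Paper No. 15; arXiv:2504.02341.

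\bibitem[Ku]{Ku} Z. Kuramochi, \emph{On the behaviour of analytic functions on abstract Riemann surfaces}, Osaka Math. J. 7 (1955), 109--127.

\bibitem[My]{My} P. J. Myrberg, \emph{\"Uber die analytische Fortsetzung von beschr\"ankten Funktionen}, Ann. Acad. Sci. Fenn. Ser. A I, no. 58 (1949).

\bibitem[Na]{Na} R. Narasimhan, \emph{Imbedding of holomorphically complete complex spaces}, Amer. J. Math. 82 (1960), 917--934.

\bibitem[Ra]{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge Univ. Press, 1995.

\bibitem[Ro]{Ro} H. L. Royden, \emph{Algebras of bounded analytic functions on Riemann surfaces}, Acta Math. 114 (1965), 113--142.

\bibitem[Sz]{Sz} R. Sz\H{o}ke, \emph{On a theorem of Wiegerinck}, Anal. Math. 48 (2022), 581--587.

\bibitem[W]{W} J. Wiegerinck, \emph{Domains with finite dimensional Bergman space}, Math. Z. 187 (1984), 559--562.

\bibitem[Y]{Y} Y. Yuan, \emph{Pseudoconvex domains in complex Euclidean space with finite-dimensional Bergman spaces}, arXiv:2610.21749.

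\end{thebibliography}

\end{document}
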